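\documentclass[12pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}
\let\emptyset\varnothing

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\title{Minimal Application Sets in Matching Markets\\ with Non-Standard Choice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caspari and Khanna proved that stable matchings exist for all priorities exactly when individuals' choice functions are weakly acyclic and acceptable-consistent. We give a short proof that runs no algorithm and constructs no preference order: a smallest set of applications with one simple property already determines a stable matching. The same set, together with a counting argument, proves their characterization of stable and incentive compatible mechanisms. No result from matching theory is assumed.
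\end{abstract}

\section{Introduction}

This paper gives a simpler proof of the main theorem of \citet{ck}, which identifies the choice behavior that is compatible with stability in many-to-one matching markets. Individuals in their model may be undecided between two institutions, and their pairwise choices may be intransitive. We know of two ways in which such behavior has been handled.

\medskip
\noindent\textbf{(i) Adapting the Algorithm.} One proves that every menu of acceptable institutions has an undominated member, defines a variant of deferred acceptance in which individuals propose to such members, and analyzes the history of proposals. This is the original proof.

\medskip
\noindent\textbf{(ii) Completing the Preferences.} One extends pairwise choices to linear orders, applies the theorem of \citet{gs}, and translates the result back. The original proof of incentive compatibility takes this route, and it also invokes the theorem of \citet{df} and \citet{roth}.

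\medskip
Our existence proof takes neither route. It picks a minimal set of applications and makes two short checks. Section~\ref{sec:model} gives the definitions, Section~\ref{sec:stable} treats stability, and Section~\ref{sec:incentives} treats incentives. Section~\ref{sec:discussion} compares the arguments, and Appendix~\ref{sec:proofs} contains the complete proofs.

\subsection{Model and Contributions}

Let individuals apply to any number of institutions at once, and let each institution hold its best applicants up to capacity. Call a set of applications \emph{sufficient} if an individual omits an application only when she is held somewhere and does not choose the omitted institution over any to which she applies. Applying everywhere is sufficient. In a minimal sufficient set nobody is held twice, since such a person could withdraw an application. The held applications therefore form a matching, and sufficiency says that it is stable (Lemma~\ref{lem:minimal}). A single priority profile shows that both conditions on choice are necessary, which completes the main theorem (Theorem~\ref{thm:stable}).

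Minimality also yields the companion theorem on incentives (Theorem~\ref{thm:incentives}). From a profitable misreport we obtain two nested sets of applications of which the smaller fills more seats, and this is impossible.

\subsection{Related Literature}

Theorems~\ref{thm:stable} and~\ref{thm:incentives} are Theorems~1 and~3 of \citet{ck}, in the numbering of their August 2024 version. Only the proofs are offered as new. Route (ii) appears in their Lemma~2 and Proposition~2, and \citet{bbk} use it for a related result under binary acyclicity. Our argument draws on two strands of earlier work.

\begin{enumerate}
\item Extremal Proofs: \citet{sotomayor} proved that stable marriages exist by selecting an extremal object in place of running an algorithm, and \citet{dk} do so for path independent choice. The closest proof to ours is that of \citet{danilov}, who obtains a stable system of contracts from a minimal \emph{ample} set. Our sufficient sets are counterparts of his ample sets, and the principle of taking a minimal one should be credited to him. He assumes path independence, so his result reaches the present model only after preferences have been completed. We use a condition and a one-application deletion step that work directly with incomplete and intransitive comparisons.

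\item Truncation and Counting: \citet{hm} prove incentive compatibility by truncating the manipulator's list and applying a rural hospitals theorem, which rests on the fact that fewer applications cannot fill more seats. We follow this plan. Minimality and one intersection of sets replace the theorems on the structure of stable matchings.
\end{enumerate}

\section{Model}\label{sec:model}

An \textbf{admissions problem} $\langle I,S,q,C,\pi\rangle$ has finite sets $I$ of individuals and $S$ of institutions. Institution $s$ has a capacity $q_s\ge 1$ and a strict linear priority order $\pi_s$ on $I\cup\{\emptyset\}$. Individual $i$ has a \textbf{choice function} $C_i$, which selects from each menu $S'\subseteq S$ a subset $C_i(S')\subseteq S'$ with at most one element. Institution $s$ is \textbf{acceptable} to $i$ if $C_i(\{s\})=\{s\}$, and $i$ is acceptable to $s$ if $i\mathrel{\pi_s}\emptyset$. For $s\ne t$, write $s\succ_i t$ if $C_i(\{s,t\})=\{s\}$. This relation is asymmetric, but need not be complete or transitive.

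A \textbf{matching} $\mu$ gives each individual a set $\mu(i)$ of at most one institution, so that the set $\mu(s)$ of individuals assigned to $s$ has at most $q_s$ members. It is \textbf{individually rational} if all matched pairs are mutually acceptable. Individual $i$ \textbf{wants} $s$ at $\mu$ if $\mu(i)\neq\{s\}$ and $C_i(\mu(i)\cup\{s\})=\{s\}$. That is, either she is unmatched and $s$ is acceptable to her, or $\mu(i)=\{t\}$ and $s\succ_i t$. A pair $(i,s)$ \textbf{blocks} $\mu$ if $i$ wants $s$ and
\begin{enumerate}[(i)]
\item $i\mathrel{\pi_s}j$ for some $j\in\mu(s)$, or
\item $|\mu(s)|<q_s$ and $i$ is acceptable to $s$.
\end{enumerate}
An individually rational matching that no pair blocks is \textbf{stable}.

\section{Stable Matchings}\label{sec:stable}

The two conditions of \citet{ck} read as follows in this notation. A choice function $C_i$ is \textbf{weakly acyclic} if $\succ_i$ has no cycle among the institutions acceptable to $i$.\footnote{They exclude cycles of length at least three. Shorter cycles cannot occur, because $\succ_i$ is asymmetric.} It is \textbf{acceptable-consistent} if, whenever $s\succ_i t$ and $t$ is acceptable to $i$, so is $s$.

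Let $E\subseteq I\times S$ be the set of mutually acceptable pairs, which we call \textbf{applications}. Given $P\subseteq E$, individual $i$ \textbf{applies} to $s$ if $(i,s)\in P$. Each institution $s$ \textbf{holds} its $q_s$ applicants of highest priority, or all its applicants if it has fewer. Removing competitors cannot hurt an applicant:
\begin{equation}\label{eq:mono}
\text{if } Q\subseteq P, \text{ then every application in } Q \text{ that is held in } P \text{ is held in } Q.
\end{equation}
Call $P$ \textbf{sufficient} if, for every $(i,s)\in E\setminus P$,
\begin{equation}\label{eq:suff}
i \text{ is held by some institution, and she applies to no } t \text{ with } s\succ_i t.
\end{equation}
Throughout, minimal means minimal under inclusion.

\begin{lem}\label{lem:minimal}
Let the choice functions be weakly acyclic and acceptable-consistent. In a minimal sufficient set, nobody is held by two institutions, and the held applications form a stable matching.
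\end{lem}

The set $E$ is vacuously sufficient, so a minimal sufficient set exists. This gives one direction of the main theorem.

\begin{thm}[\citealp{ck}]\label{thm:stable}
Given $I,S,q,C$, a stable matching exists under all priority profiles $\pi$ if and only if every $C_i$ is weakly acyclic and acceptable-consistent.
\end{thm}

\section{Incentives}\label{sec:incentives}

A \textbf{mechanism} $\psi$ selects a matching for each problem. It is \textbf{incentive compatible} at a problem $\gamma$ if no individual $i$ can replace $C_i$ by some choice function, producing a problem $\hat\gamma$, so that
\[
\psi[\hat\gamma](i)\neq\psi[\gamma](i)\quad\text{and}\quad C_i\big(\psi[\hat\gamma](i)\cup\psi[\gamma](i)\big)=\psi[\hat\gamma](i).
\]
A matching is \textbf{weakly non-wasteful} if no unmatched individual forms a mutually acceptable pair with an institution that has a free seat. A mechanism is stable, individually rational, or weakly non-wasteful at a problem if the matching it selects there has that property.

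By Theorem~\ref{thm:stable}, stability cannot be required at all problems, so we make the domain explicit. Given $I,S,q,C$, let $\Gamma_C$ consist of the problems $\langle I,S,q,C',\pi\rangle$, with $\pi$ arbitrary, in which each $C'_i$ either equals $C_i$ or is weakly acyclic and acceptable-consistent.

\begin{thm}[\citealp{ck}]\label{thm:incentives}
Given $I,S,q,C$, the following are equivalent.
\begin{enumerate}
\item Every $C_i$ is weakly acyclic and acceptable-consistent.
\item Some mechanism is stable and incentive compatible at all problems in $\Gamma_C$.
\item Some mechanism is individually rational, weakly non-wasteful, and incentive compatible at all problems in $\Gamma_C$.
\end{enumerate}
\end{thm}

Little depends on this choice of domain. The mechanism we construct is individually rational and weakly non-wasteful at every problem. An individual who satisfies the two conditions cannot gain from any misreport, whatever the others report. For necessity we use only the profile $C$ and a misreport that declares one institution acceptable.

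\section{Discussion}\label{sec:discussion}

\paragraph{What has been removed?}
Compared with route (i), there is no procedure to define, no tie-breaking, and no history of proposals to follow. Compared with route (ii), the proof of Theorem~\ref{thm:stable} has no auxiliary market and no imported existence theorem. Lemma~\ref{lem:minimal} uses each hypothesis once: weak acyclicity finds an application to withdraw, and acceptable-consistency places a blocking pair in $E$.

\paragraph{Why do rankings return for incentives?}
The counting argument needs an individual's applications in two sufficient sets to be nested. We arrange this by ordering her acceptable institutions, as in the proxy problems of \citet{ck}. The incentive property of the resulting mechanism, which they cite from the literature, is proved here.

\section{Conclusion}

Both characterizations of \citet{ck} follow from studying a minimal sufficient set of applications. Withdrawing one application shows that this set determines a stable matching, and counting filled seats shows that it can be used to build an incentive compatible mechanism.

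\appendix
\section{Mathematical Appendix and Proofs}\label{sec:proofs}

\subsection*{Lemma~\ref{lem:minimal}}

\begin{proof}
Let $P$ be a minimal sufficient set, and suppose that $i$ is held twice. Among the institutions to which she applies there is one, $s$, that she chooses over none of the others, since otherwise following $\succ_i$ through this finite set would produce a cycle. Delete $(i,s)$ from $P$. By \eqref{eq:mono}, everyone who was held is still held, including $i$. So \eqref{eq:suff} is true of $(i,s)$ and remains true of the pairs that were already missing. This contradicts minimality.

The held applications thus form an individually rational matching $\mu$. Suppose that $(i,s)$ blocks it. Then $i$ is acceptable to $s$, and $s$ is acceptable to $i$ (by acceptable-consistency, if she is matched). So $(i,s)\in E$. If $(i,s)\in P$, then $s$ does not hold $i$ and is therefore filled with individuals of higher priority. If $(i,s)\notin P$, then by \eqref{eq:suff} she is matched and does not choose $s$ over her assignment. In neither case does $(i,s)$ block.
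\end{proof}

\subsection*{Theorem~\ref{thm:stable}}

\begin{proof}
\textbf{The ``if'' part:} The finite set $E$ is sufficient, so it contains a minimal sufficient set. Apply Lemma~\ref{lem:minimal}.

\medskip
\noindent\textbf{The ``only if'' part:} Suppose that $C_i$ violates one of the conditions. Let $T$ be either a $\succ_i$-cycle of acceptable institutions, or a pair $\{s,t\}$ with $s\succ_i t$, $t$ acceptable and $s$ unacceptable. In both cases $T$ has an acceptable member, and for each acceptable $t\in T$ there is an $s\in T$ with $s\succ_i t$.

Let the institutions in $T$ find only $i$ acceptable, and let the others find nobody acceptable. An individually rational matching leaves $i$ unmatched or assigns her an acceptable member of $T$. Either way she wants some $s\in T$. This institution is empty, so $(i,s)$ blocks.
\end{proof}

\subsection*{Theorem~\ref{thm:incentives}}

For each choice function, fix once and for all an ordered \textbf{list} of its acceptable institutions. If the function is weakly acyclic, let $s$ precede $t$ whenever $s\succ_i t$. To achieve this, fill the list from the back, each time taking a remaining institution that is chosen over no other remaining one.

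We regard a list as the choice function that takes the first listed member of a menu, or nothing if there is none. This function is weakly acyclic and acceptable-consistent, so Lemma~\ref{lem:minimal} applies to every profile of lists. Write $P_j=\{s:(j,s)\in P\}$. For lists, $P$ is sufficient exactly when, for each $j$,
\begin{equation}\label{eq:list}
P_j \text{ is an initial segment of } E_j \text{ in list order, and } j \text{ is held unless } P_j=E_j.
\end{equation}
The mechanism $\psi$ replaces each report by its list, picks any minimal sufficient set, and returns the held applications.

\begin{proof}
\textbf{Part (a). $1\implies 2$:} By Lemma~\ref{lem:minimal}, the outcome $\mu$ of $\psi$ is stable for the lists. It is therefore individually rational and weakly non-wasteful for arbitrary reports. If $C_i$ satisfies the two conditions and $i$ wants $s$ at $\mu$, then $s$ is on her list and precedes her assignment, if she has one. So when everyone satisfies the conditions, a blocking pair would also block for the lists, and $\mu$ is stable.

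Now suppose that an individual $i$ who satisfies the conditions gains from a misreport. Let $P$ and $\hat P$ be the sets picked under her true and false reports, and let $\mu$ be the truthful outcome. As $\mu$ is individually rational, she cannot gain by becoming unmatched. So she is held in $\hat P$ by an institution $s$ that she wants at $\mu$. Hence $s\in E_i$, and in $P$ she is not held by $s$ or by any earlier institution. By \eqref{eq:list}, she applies in $P$ to all of $E_i$ up to and including $s$.

\medskip
\noindent\emph{Truncate.} Cut off her list after $s$, and delete her later applications from $P$. By \eqref{eq:mono} and \eqref{eq:list}, what remains is sufficient for the truncated problem. It thus contains a minimal sufficient set $Q$ for that problem. Individual $i$ is not held in $Q$. If she were, $Q$ would satisfy \eqref{eq:list} for the untruncated lists too, minimality would give $Q=P$, and she would be held in $P$ by $s$ or an earlier institution. Since she is not held, \eqref{eq:list} gives $(i,s)\in Q$.

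\medskip
\noindent\emph{Count.} Let $R=Q\cap\hat P$. By \eqref{eq:mono}, $s$ holds $i$ in $R$. Take any $j\neq i$ who is held in $Q$. The sets $Q_j$ and $\hat P_j$ are initial segments of the same ordered set $E_j$. If $Q_j\subseteq\hat P_j$, her held application in $Q$ belongs to $R$. Otherwise $\hat P_j\subsetneq Q_j$, so she is held in $\hat P$ by \eqref{eq:list}, and that application belongs to $R$. In both cases she is held in $R$, by \eqref{eq:mono}.

Thus more individuals are held in $R$ than in $Q$. Nobody is held twice in $Q$, by Lemma~\ref{lem:minimal}, so $R$ fills more seats than $Q$. But $R\subseteq Q$, and no institution fills more seats from fewer applicants. This is a contradiction.

\medskip
\noindent\textbf{Part (b). $2\implies 3$:} Every stable matching is individually rational and weakly non-wasteful.

\medskip
\noindent\textbf{Part (c). $3\implies 1$:} Suppose that $C_i$ violates one of the conditions, and take $T$ and the priorities from the proof of Theorem~\ref{thm:stable}. The outcome at $C$ is individually rational, so $i$ wants some $s\in T$. Let her report the list consisting of $s$ alone. The resulting problem lies in $\Gamma_C$, and in it $i$ and $s$ are each other's only acceptable partner. Individual rationality and weak non-wastefulness force the mechanism to match them, so the misreport is profitable.
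\end{proof}

\end{document}
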